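\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\MM}{\mathcal{M}^{\hat{\mu}}}
\newcommand{\Sinf}{\mathcal{S}^{\infty}}
\newcommand{\Btop}{B^{\mathrm{top}}}
\newcommand{\Bmot}{B^{\mathrm{mot}}}
\newcommand{\Bser}{B^{\mathrm{ser}}}
\newcommand{\Bhdg}{B^{\mathrm{Hdg}}}
\newcommand{\disc}{\operatorname{disc}}

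\title{On the Motivic and Topological Bifurcation Sets of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all relations among the topological, motivic and Serre bifurcation sets of a complex polynomial. The motivic and topological sets are known to agree for plane curves with isolated singularities. We show that in general neither contains the other. In particular, we construct polynomials which are trivial smooth fibre bundles with Euclidean fibres and have any prescribed finite motivic bifurcation set. The proof combines a family of cusps over an elliptic curve, an affine modification, and an invariant of the equivariant Grothendieck ring built from fixed loci. We also show that one inclusion holds after Hodge realization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Locating the values at which a polynomial function changes its topology is a central problem of global singularity theory. It is difficult because a polynomial in several variables is not proper. Its fibres can degenerate at infinity while remaining smooth.

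To be precise, let $f\in\CC[x_{1},\dots,x_{n}]$ be non-constant. Its topological bifurcation set $\Btop_{f}$ is the smallest subset of $\CC$ outside which $f$ is a locally trivial $C^{\infty}$ fibration. This set is finite and contains the set $\disc(f)$ of critical values, often strictly \cite{Bro}. The remaining values are detected by the Euler characteristic of the fibres when $n=2$ \cite{HL}, and more generally when $f$ has isolated singularities at infinity \cite{Par}.

Motivic integration offers a finer invariant, which needs no hypothesis on the singularities. Building on \cite{DL,Bit05,GLM}, Raibaut \cite{Rai} attached to each value $a$ the motivic nearby cycles at infinity $\Sinf_{f,a}$. They lie in the localized Grothendieck ring $\MM$ of varieties with monodromy action. The motivic bifurcation set $\Bmot_{f}$ consists of the critical values and the values with $\Sinf_{f,a}\neq0$. Fantini and Raibaut \cite{FR} later used non-archimedean geometry to define the Serre bifurcation set $\Bser_{f}\subset\Bmot_{f}$, and Pham \cite{Pham} lifted the nearby cycles at infinity to a triangulated functor.

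The basic question is how far these sets describe the topology of $f$. As far as we know, neither inclusion between $\Btop_{f}$ and $\Bmot_{f}$ had been decided for arbitrary polynomials. We show that the only general relations are those which follow at once from the definitions.

\vspace{0.5em}
\noindent\textbf{Theorem A} (Theorem \ref{thmA})\textbf{.}
\textit{Let $n\ge26$ and let $D,T,S,M$ be finite subsets of $\CC$. There is a non-constant polynomial $f$ in $n$ variables with
\[
\disc(f)=D,\qquad \Btop_{f}=T,\qquad \Bser_{f}=S,\qquad \Bmot_{f}=M
\]
if and only if $D\subset T$ and $D\subset S\subset M$.}
\vspace{0.5em}

The case $D=\emptyset$ gives the following.

\begin{corollary}
Each of the inclusions $\Btop_{f}\subset\Bmot_{f}$, $\Bser_{f}\subset\Btop_{f}$ and $\Bmot_{f}\subset\Btop_{f}\cup\Bser_{f}$ fails for some polynomial without critical points.
\end{corollary}

The first inclusion already fails in four variables, see Example \ref{ex}. By contrast, the earlier comparison results are all positive. We collect them in one statement.

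\begin{theorem}[\cite{Rai}, \cite{FR}, \cite{CR}]
Let $f$ be a non-constant polynomial in $n$ variables.

(i) If $f$ is convenient and non-degenerate for its Newton polyhedron at infinity, then $\Btop_{f}=\Bmot_{f}$.

(ii) If $f$ has isolated singularities at infinity, then $\Btop_{f}\subset\Bser_{f}\subset\Bmot_{f}$.

(iii) If $n=2$ and $f$ has isolated singularities, then $\Btop_{f}=\Bser_{f}=\Bmot_{f}$.
\end{theorem}

The harder half of Theorem A is to produce motivic bifurcation where there is no topological bifurcation. It rests on the following result, in which $\LL$ is the class of the affine line.

\vspace{0.5em}
\noindent\textbf{Theorem B} (Theorem \ref{thmB})\textbf{.}
\textit{For any finite sets $S\subset M\subset\CC$ there is a polynomial $g$ in $23$ variables with $\Bser_{g}=S$ and $\Bmot_{g}=M$, together with a diffeomorphism $\CC^{23}\cong\CC\times\mathbb{R}^{44}$ which turns $g$ into the first projection.}
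\vspace{0.5em}

The difficulty is that the cohomology of the fibres of such a polynomial cannot detect $\Sinf_{g,a}$. We use a family of cusps twisted over an elliptic curve, whose vanishing cycles have no integral cohomology. This is the mechanism by which Corr\^ea and Koll\'ar \cite{CK} obtained singular homology fibre bundles. We prove that the motivic vanishing cycles of this family are nevertheless non-zero, even after multiplication by $\LL-1$, by examining the fixed locus of the monodromy action. We then encode the family in a polynomial all of whose fibres are smooth and contractible.

To explain why fixed loci are needed, we record what survives in Hodge theory. Define $\Bhdg_{f}$ like $\Bmot_{f}$, but using the Hodge realization of $\Sinf_{f,a}$. The next statement follows quickly from \cite{GLM,FR,Par}.

\vspace{0.5em}
\noindent\textbf{Theorem C} (Theorem \ref{thmC})\textbf{.}
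\textit{For every non-constant polynomial $f$ we have $\Bhdg_{f}\subset\Btop_{f}\cap\Bmot_{f}$. If $f$ has isolated singularities at infinity, then $\Bhdg_{f}=\Btop_{f}$.}
\vspace{0.5em}

We have not tried to minimize the numbers $23$ and $26$. We also do not decide whether $\Bmot_{f}=\Btop_{f}$ for polynomials in three or more variables with isolated singularities at infinity.

Section \ref{sec2} recalls Grothendieck rings, motivic nearby cycles and the bifurcation sets. In Section \ref{sec3} we construct the fixed locus invariant and apply it to twisted cusps. Section \ref{sec4} proves Theorem A and Theorem B in three steps: we encode the cusps in a polynomial, remove its critical points, and prescribe the topological bifurcation values. Theorem C is proved in Section \ref{sec5}.

\section{Motivic nearby cycles and bifurcation sets}\label{sec2}

\subsection{Grothendieck rings and motivic nearby cycles}
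All varieties are complex and may be reducible. An action of a finite group is good if every orbit lies in an affine open subset. An action of $\hat{\mu}=\varprojlim\mu_{m}$ is good if it factors through a good action of some $\mu_{m}$.

\begin{definition}[Equivariant Grothendieck ring]\label{defK}
The ring $K_{0}^{\hat{\mu}}$ is generated as a group by the classes $[X]$ of varieties with good $\hat{\mu}$-action, subject to the following relations.

(i) $[X]=[Y]+[X\setminus Y]$ for every invariant closed subvariety $Y\subset X$.

(ii) $[X\times\A^{c},\sigma]=[X\times\A^{c},\sigma']$ if $\sigma,\sigma'$ are affine liftings of the same action on $X$.

\noindent We put $\LL=[\A^{1}]$ and $\MM=K_{0}^{\hat{\mu}}[\LL^{-1}]$.
\end{definition}

\begin{theorem}[Section 7 in \cite{Bit04}]\label{bittner}
Let $G$ be a finite group. The group generated by varieties with good $G$-action, modulo relation (i) alone, has the following presentation. The generators are the smooth projective $G$-varieties. The relations are $[\emptyset]=0$ and
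\[
[\mathrm{Bl}_{Y}X]-[\PP(N_{Y/X})]=[X]-[Y]
\]
for smooth invariant closed subvarieties $Y\subset X$.
\end{theorem}

Let $\mathcal{M}$ and $\mathcal{M}_{\A^{1}}$ be the localized Grothendieck rings of varieties without action, over $\CC$ and over $\A^{1}$ respectively. We write $[X,h]\in\mathcal{M}_{\A^{1}}$ for the class of $h:X\to\A^{1}$.

Suppose that $Y$ is smooth and connected and that $h:Y\to\A^{1}$ is non-constant. Choose a log resolution of $(Y,h^{-1}(a))$ on which $h-a$ has divisor $\sum N_{i}H_{i}$. By \cite[Section 3]{DL}, the motivic nearby fibre of $h-a$, pushed forward to a point, is
\begin{equation}\label{DLformula}
\mathcal{S}_{h-a}=\sum_{I\neq\emptyset}(1-\LL)^{|I|-1}[\widetilde{H}_{I}^{\circ}]\in\MM.
\end{equation}
Here $H_{I}^{\circ}=\bigcap_{i\in I}H_{i}\setminus\bigcup_{j\notin I}H_{j}$, and $\widetilde{H}_{I}^{\circ}\to H_{I}^{\circ}$ is a $\mu_{m}$-torsor with $m=\gcd_{i\in I}N_{i}$. In particular $\mathcal{S}_{h-a}=[h^{-1}(a)]$ when $a$ is a regular value. Guibert, Loeser and Merle defined a version $\mathcal{S}_{h-a,U}$ supported on a dense open subset $U\subset Y$, with $\mathcal{S}_{h-a,Y}=\mathcal{S}_{h-a}$. We use it only through the following theorem.

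\begin{theorem}[Theorem 3.9 in \cite{GLM}; see also \cite{Bit05}]\label{glm}
For each $a\in\CC$ there is an $\mathcal{M}$-linear map $\psi_{a}:\mathcal{M}_{\A^{1}}\to\MM$ such that $\psi_{a}[U,h]=\mathcal{S}_{h-a,U}$ whenever $Y$ is smooth, $h:Y\to\A^{1}$ is proper, and $U\subset Y$ is open and dense.
\end{theorem}

We define the $\mathcal{M}$-linear map $\phi_{a}:\mathcal{M}_{\A^{1}}\to\MM$ by
\[
\phi_{a}[X,h]=\psi_{a}[X,h]-[h^{-1}(a)],
\]
where the fibre has the trivial action. This map kills $[\A^{1},\mathrm{id}]$, and hence the class of every projection $W\times\A^{1}\to\A^{1}$.

\begin{lemma}\label{linear}
Let $h,k_{1},\dots,k_{r}$ be regular functions on a variety $W$, and let $Z$ be the common zero set of the $k_{i}$. If $u_{1},\dots,u_{r}$ are the coordinates of $\A^{r}$, then
\[
\phi_{a}\Big[W\times\A^{r},\,h+\sum_{i}u_{i}k_{i}\Big]=\LL^{r}\phi_{a}[Z,h].
\]
\end{lemma}

\begin{proof}
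Partition $W\setminus Z$ into the sets $W_{i}=\{k_{1}=\dots=k_{i-1}=0,\ k_{i}\neq0\}$. On $W_{i}\times\A^{r}$ the function can replace $u_{i}$ as a coordinate, so this piece is killed by $\phi_{a}$. The remaining piece $Z\times\A^{r}$ has class $\LL^{r}[Z,h]$.
\end{proof}

\subsection{Bifurcation sets}
Let $f$ be a non-constant polynomial in $n$ variables. Extend it to a proper map $\hat{f}:Y\to\A^{1}$, where $Y$ is smooth and contains $\A^{n}$ as a dense open subset.

\begin{definition}[\cite{Rai}, \cite{FR}]
The motivic nearby cycles at infinity of $f$ for the value $a$ are $\Sinf_{f,a}=\mathcal{S}_{\hat{f}-a,\A^{n}}-\mathcal{S}_{f-a}$. The motivic and Serre bifurcation sets are
\[
\Bmot_{f}=\disc(f)\cup\{a\mid\Sinf_{f,a}\neq0\},\qquad
\Bser_{f}=\disc(f)\cup\{a\mid\Sinf_{f,a}\notin(\LL-1)\MM\}.
\]
\end{definition}

\begin{remark}
In \cite{FR} the set $\Bser_{f}$ is defined by the Serre invariant of an analytic nearby fibre at infinity. It is proved there that this invariant is the image of $\Sinf_{f,a}$ in $\MM/(\LL-1)$, which gives the description above.
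\end{remark}

By Theorem \ref{glm} we have
\begin{equation}\label{Sphi}
\Sinf_{f,a}=\phi_{a}[\A^{n},f]\qquad\text{for }a\notin\disc(f).
\end{equation}
On the topological side we need two known results. The first is due to Ramanujam and Dimca.

\begin{theorem}[Section 3 in \cite{Zai}]\label{ram}
A contractible smooth complex affine variety of dimension $d\ge3$ is diffeomorphic to $\mathbb{R}^{2d}$.
\end{theorem}

\begin{theorem}[\cite{Mei}]\label{mei}
A surjective $C^{\infty}$ submersion all of whose fibres are diffeomorphic to $\mathbb{R}^{k}$ is a locally trivial $C^{\infty}$ fibre bundle.
\end{theorem}

\section{Results about fixed loci and twisted cusps}\label{sec3}

Let $P(X;q)$ be the virtual Poincar\'e polynomial, that is, the additive invariant which equals $\sum_{i}\dim H^{i}(X,\mathbb{Q})q^{i}$ for smooth projective $X$. For a variety with good $\hat{\mu}$-action we put
\[
b(X)=P(X^{\hat{\mu}};1).
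\]
This number satisfies relation (i) of Definition \ref{defK}. For smooth projective $X$ it is the sum of the Betti numbers of the fixed locus.

Fixed loci modulo $\LL-1$ are familiar from the theory of the motivic Serre invariant \cite{EN}, and Yasuda \cite{Yas} refined that invariant modulo $(\LL-1)^{2}$. We need a refinement of the same kind on the ring $\MM$.

\begin{proposition}\label{beta}
There is an additive map $\beta:\MM\to\Z[\varepsilon]/(\varepsilon^{2})$ such that
\[
\beta[X]\equiv b(X)\pmod{\varepsilon}\qquad\text{and}\qquad\beta(\LL x)=(1+2\varepsilon)\beta(x).
\]
Consequently $b$ extends to an additive map on $\MM$ which vanishes on $(\LL-1)\MM$, and
\[
\beta((\LL-1)x)=2\varepsilon\, b(x)\qquad\text{for all }x\in\MM.
\]
\end{proposition}

\begin{proof}
Fix $G=\mu_{m}$. For a smooth projective $G$-variety $X$ of pure dimension $d$, put
\[
\beta[X]=(1+d\varepsilon)\,b(X),
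\]
and extend this to disjoint unions by addition. Let $N$ be an equivariant vector bundle of rank $c$ on $X$. Over each component of $X^{G}$ it splits into eigenbundles $N_{\chi}$, and the fixed locus of $\PP(N)$ over that component is the disjoint union of the $\PP(N_{\chi})$. Hence
\begin{equation}\label{proj}
b(\PP(N))=c\,b(X).
\end{equation}

Let $Y\subset X$ be smooth, closed and invariant, of pure codimension $c$. By \eqref{proj} and additivity, $b(\mathrm{Bl}_{Y}X)=b(X)+(c-1)b(Y)$. Therefore
\begin{align*}
\beta[\mathrm{Bl}_{Y}X]-\beta[\PP(N_{Y/X})]
&=\beta[X]+\big((c-1)(1+d\varepsilon)-c(1+(d-1)\varepsilon)\big)b(Y)\\
&=\beta[X]-(1+(d-c)\varepsilon)\,b(Y)=\beta[X]-\beta[Y].
\end{align*}
A general centre is treated one dimension at a time. By Theorem \ref{bittner}, $\beta$ extends to an additive invariant of all varieties with good $G$-action. It is congruent to $b$ modulo $\varepsilon$, since this holds on generators.

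We claim that for every equivariant vector bundle $N$ of rank $c$ on any such variety $X$, the difference
\[
\delta(X,N)=\beta[N]-(1+2c\varepsilon)\beta[X]
\]
is zero. If $X$ is smooth projective of pure dimension $d$, then $N=\PP(N\oplus\mathcal{O})\setminus\PP(N)$, and \eqref{proj} gives
\[
\beta[N]=\big((c+1)(1+(d+c)\varepsilon)-c(1+(d+c-1)\varepsilon)\big)b(X)=(1+(d+2c)\varepsilon)\,b(X),
\]
as required.

In general we use induction on $\dim X$. Since $\delta$ is additive in $X$, the induction hypothesis shows that it is unchanged when $X$ is replaced by a dense invariant open subset. So we may assume that $X$ is smooth, affine and of pure dimension. A finite-dimensional invariant space of sections generating $N$ gives an equivariant map from $X$ to a Grassmannian. Take the closure of its graph over an equivariant projective compactification of $X$, and resolve it equivariantly. This gives a smooth projective compactification $\overline{X}$ to which $N$ extends as an equivariant bundle $\overline{N}$. Then $\delta(X,N)=\delta(\overline{X},\overline{N})=0$, proving the claim.

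An affine lifting of the action to $X\times\A^{c}$ has an invariant section, namely the average of the translates of the zero section. It is thus an equivariant vector bundle, and the claim shows that $\beta$ respects relation (ii). The construction is compatible with changing $m$, so $\beta$ is defined on $K_{0}^{\hat{\mu}}$. The claim also gives $\beta(\LL x)=(1+2\varepsilon)\beta(x)$. Since $1+2\varepsilon$ is invertible, $\beta$ extends to $\MM$.
\end{proof}

Next we introduce the twisted cusps. Fix an isogeny $E'\to E$ of elliptic curves with cyclic kernel of order $6$, and identify the kernel with $\mu_{2}\times\mu_{3}$. Let $\mu_{2}$ and $\mu_{3}$ act on $\A^{2}$ by scaling the coordinates $\xi$ and $\eta$ respectively. We set
\[
V=(E'\times\A^{2})/(\mu_{2}\times\mu_{3}),\qquad h=\xi^{2}+\eta^{3}:V\to\A^{1}.
\]
Thus $V$ is the total space of a sum $\mathcal{L}_{2}\oplus\mathcal{L}_{3}$ of line bundles on $E$, equipped with trivializations of $\mathcal{L}_{2}^{\otimes2}$ and $\mathcal{L}_{3}^{\otimes3}$.

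The map $h^{-1}(e)\to E$ is a fibre bundle with fibre $\Gamma_{e}=\{\xi^{2}+\eta^{3}=e\}$. The curve $\Gamma_{0}$ is homeomorphic to $\CC$. For $e\neq0$, the curve $\Gamma_{e}$ is an elliptic curve minus its origin, and we denote by $\Lambda_{e}$ the local system on $E$ with fibre $H^{1}_{c}(\Gamma_{e},\Z)\cong\Z^{2}$. The following vanishing is the one underlying \cite{CK}.

\begin{lemma}\label{acyclic}
For $e\neq0$ we have $H^{i}(E,\Lambda_{e})=0$ for all $i$.
\end{lemma}

\begin{proof}
Since $E'$ is connected, some $\rho\in\pi_{1}(E)$ maps to a generator of $\mu_{2}\times\mu_{3}$. This generator is an automorphism of order $6$ of the elliptic curve $\overline{\Gamma}_{e}$. Hence $\rho^{2}-\rho+1=0$ on $H^{1}_{c}(\Gamma_{e},\Z)$, and $\rho-1=\rho^{2}$ is invertible. On the other hand, $H^{i}(E,\Lambda_{e})$ is the cohomology of the abelian group $\pi_{1}(E)$ with coefficients in this module, so $\rho-1$ induces zero on it.
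\end{proof}

\begin{proposition}\label{theta}
We have $\phi_{a}[V,h]=0$ for $a\neq0$. The class $\theta:=\phi_{0}[V,h]$ satisfies $b(\theta)=-4$. In particular,
\[
\theta\notin(\LL-1)\MM\qquad\text{and}\qquad(\LL-1)\theta\neq0.
\]
\end{proposition}

\begin{proof}
Consider the smooth surface $Y'=\{\zeta\xi^{2}+\eta^{3}=t\zeta^{3}\}\subset\PP^{2}\times\A^{1}$. It is the union of $\A^{2}$ and the section $\zeta=\eta=0$. The only critical point of $t$ on $Y'$ is the origin of $\A^{2}$. Put $Y=(E'\times Y')/(\mu_{2}\times\mu_{3})$. Then $Y$ is smooth, $t:Y\to\A^{1}$ is a proper extension of $h$, and $Y\setminus V=E\times\A^{1}$. Hence
\[
\phi_{a}[V,h]=\phi_{a}[Y,t]=\mathcal{S}_{t-a}-[t^{-1}(a)].
\]
This vanishes for $a\neq0$, since such values are regular.

The minimal embedded resolution of the cusp in $Y'$ is $(\mu_{2}\times\mu_{3})$-equivariant. It therefore induces a log resolution of $(Y,Y_{0})$, where $Y_{0}=t^{-1}(0)$. The exceptional divisors have multiplicities $2$, $3$ and $6$. The strict transform $H_{0}$ has multiplicity $1$, and $H_{0}^{\circ}\cong Y_{0}\setminus E$, where $E$ is the zero section of $V$.

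We apply $b$ to \eqref{DLformula}. The terms with $|I|\ge2$ are multiples of $\LL-1$ and contribute zero. So do the three exceptional divisors, because $\widetilde{H}_{i}^{\circ}$ has no fixed point when $N_{i}>1$. Thus
\[
b(\theta)=b(Y_{0}\setminus E)-b(Y_{0})=-P(E;1)=-4.
\]
By Proposition \ref{beta}, $\theta$ is not a multiple of $\LL-1$, and $\beta((\LL-1)\theta)=-8\varepsilon\neq0$.
\end{proof}

\section{Proofs of Theorem A and Theorem B}\label{sec4}

We keep the notation of Section \ref{sec3} and fix finite sets $S\subset M\subset\CC$. In the first two steps we assume that $M$ is non-empty.

\vspace{0.5em}
\noindent\textbf{Step 1: Encoding the twisted cusps in a polynomial}.
\vspace{0.5em}

We first replace $E$ by an affine variety, by Jouanolou's device. Let $J$ be the complement in $E\times\PP^{1}$ of the graph of a non-constant map $E\to\PP^{1}$. Then $J\to E$ is a Zariski locally trivial $\A^{1}$-bundle. The surface $J$ is affine, since it is finite over the complement of the diagonal in $\PP^{1}\times\PP^{1}$. Define
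\[
\Sigma=\bigsqcup_{a\in M}\Sigma_{a},\qquad
\Sigma_{a}=\begin{cases}J,&a\in S,\\ J\times\Gm,&a\in M\setminus S.\end{cases}
\]
The smooth affine surface $M\times J$ has a closed embedding in $\A^{5}$. Both a point and $\Gm$ have closed embeddings in $\A^{2}$, so $\Sigma$ has one in $\A^{7}$. By Kronecker's theorem, $\Sigma$ is the zero set of eight polynomials $k_{1},\dots,k_{8}$ in $s=(s_{1},\dots,s_{7})$. They have no common factor, because $\dim\Sigma\le3$.

A line bundle on an affine surface is generated by three sections. So the pullbacks of $\mathcal{L}_{2}$ and $\mathcal{L}_{3}$ to $J$, and hence to $\Sigma$, are generated by sections $\sigma_{1},\sigma_{2},\sigma_{3}$ and $\tau_{1},\tau_{2},\tau_{3}$ respectively. They define a morphism
\[
\nu:\Sigma\times\A^{3}\times\A^{3}\to V,\qquad(s,x,y)\mapsto\Big(\sum_{i}x_{i}\sigma_{i}(s),\ \sum_{i}y_{i}\tau_{i}(s)\Big).
\]
Choose a polynomial $R(s,x,y)$ whose restriction to $\Sigma_{a}\times\A^{6}$ is $a+h\circ\nu$ for every $a\in M$. We define a polynomial in $21$ variables by
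\[
g_{0}=R(s,x,y)+\sum_{i=1}^{8}u_{i}k_{i}(s).
\]

\begin{proposition}\label{g0class}
We have
\[
\phi_{a}[\A^{21},g_{0}]=\begin{cases}\LL^{13}\theta,&a\in S,\\ \LL^{13}(\LL-1)\theta,&a\in M\setminus S,\\ 0,&a\notin M.\end{cases}
\]
\end{proposition}

\begin{proof}
By Lemma \ref{linear}, the left side is $\LL^{8}\phi_{a}[\Sigma\times\A^{6},R]$. For $c\in M$, the restriction of $\nu$ factors as
\[
\Sigma_{c}\times\A^{6}\to\Sigma_{c}\times_{E}V\to V.
\]
Both maps are Zariski locally trivial. The first has fibre $\A^{4}$, and the second has fibre $\A^{1}$ or $\A^{1}\times\Gm$. Hence $[\Sigma_{c}\times\A^{6},R]$ equals $\LL^{5}[V,c+h]$ for $c\in S$, and $\LL^{5}(\LL-1)[V,c+h]$ otherwise. Now apply Proposition \ref{theta}.
\end{proof}

\begin{proposition}\label{g0top}
For every $c\in\CC$ the polynomial $g_{0}-c$ is irreducible. The fibre $G_{c}=g_{0}^{-1}(c)$ satisfies $H_{c}^{40}(G_{c},\Z)=\Z$ and $H_{c}^{i}(G_{c},\Z)=0$ for $i\neq40$.
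\end{proposition}

\begin{proof}
The polynomial $g_{0}-c$ has degree one in $u$. In any factorization, one factor is free of $u$ and divides every $k_{i}$, so it is constant.

Let $\pi:G_{c}\to\A^{7}$ be the projection to $s$. Its fibre over a point outside $\Sigma$ is $\A^{13}$. The preimage $\pi^{-1}(\Sigma_{a})$ is an $\A^{12}$-bundle over $\Sigma_{a}\times_{E}h^{-1}(c-a)$, so the fibres over $\Sigma_{a}$ are $\A^{12}\times\Gamma_{c-a}$. By base change, $R^{j}\pi_{!}\Z=0$ unless $j=25$ or $j=26$.

All scheme-theoretic fibres of $\pi$ are integral hypersurfaces of dimension $13$. So the open set on which $\pi$ is smooth meets each fibre in a connected dense subset, whose complement has dimension at most $12$. Restriction to this open set does not change $R^{26}\pi_{!}\Z$. Integration along the fibres then identifies this sheaf with the constant sheaf $\Z$.

The sheaf $R^{25}\pi_{!}\Z$ is supported on the closed set $\bigsqcup_{a\neq c}\Sigma_{a}$. Its restriction to $\Sigma_{a}$ is the pullback of $\Lambda_{c-a}$. Since $J\to E$ is an $\A^{1}$-bundle, Lemma \ref{acyclic} gives
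\[
H^{i}_{c}(J,\Lambda_{c-a})=H^{i-2}(E,\Lambda_{c-a})=0
\]
for all $i$. The same vanishing holds on $J\times\Gm$ by the K\"unneth formula. Thus $R^{25}\pi_{!}\Z$ has no compactly supported cohomology, and the Leray spectral sequence gives $H_{c}^{i}(G_{c},\Z)=H_{c}^{i-26}(\A^{7},\Z)$.
\end{proof}

\vspace{0.5em}
\noindent\textbf{Step 2: Removing the critical points}.
\vspace{0.5em}

We add Broughton's polynomial $w+w^{2}v$ \cite{Bro} in two new variables, and set
\[
g=g_{0}+w+w^{2}v:\A^{23}\to\A^{1}.
\]
The fibres of $g$ are affine modifications of affine space, like the Koras--Russell cubic. Their contractibility is proved by the usual method for such varieties, compare \cite{KZ}.

\begin{proposition}\label{gtop}
There is a diffeomorphism $\CC^{23}\cong\CC\times\mathbb{R}^{44}$ which turns $g$ into the first projection.
\end{proposition}

\begin{proof}
The derivatives $\partial_{v}g=w^{2}$ and $\partial_{w}g=1+2wv$ have no common zero, so $g$ is a submersion. Let $X=g^{-1}(c)$, a smooth affine variety of pure dimension $22$. It is the disjoint union of
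\[
X^{*}=X\cap\{w\neq0\}\cong\Gm\times\A^{21}\qquad\text{and}\qquad H=X\cap\{w=0\}=G_{c}\times\A^{1}.
\]
As $\dim H=21$, the variety $X$ is irreducible, and $\pi_{1}(X^{*})\to\pi_{1}(X)$ is surjective.

By Proposition \ref{g0top}, the divisor of $w$ on $X$ is reduced. So $w$ is a local coordinate at a general point of $H$, and a small loop around $H$ has winding number one under $w$. This loop generates $\pi_{1}(X^{*})=\Z$ and is trivial in $X$. Hence $X$ is simply connected.

The compactly supported cohomology of $X^{*}$ is $\Z$ in degrees $43$ and $44$, and zero otherwise. By Proposition \ref{g0top}, that of $H$ is $\Z$ in degree $42$, and zero otherwise. Therefore $H^{i}_{c}(X,\Z)=0$ for $i<42$, and there is an exact sequence
\[
0\to H_{c}^{42}(X,\Z)\to\Z\to\Z\to H_{c}^{43}(X,\Z)\to0.
\]
By Poincar\'e duality, $H_{c}^{43}(X,\Z)=H_{1}(X,\Z)=0$. So the middle map is surjective, hence bijective, and $H_{c}^{42}(X,\Z)=0$. Duality now gives $H_{i}(X,\Z)=0$ for all $i>0$, and $X$ is contractible.

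By Theorem \ref{ram}, every fibre of $g$ is diffeomorphic to $\mathbb{R}^{44}$. By Theorem \ref{mei}, $g$ is a $C^{\infty}$ fibre bundle. It is trivial because the base is $\CC$.
\end{proof}

\vspace{0.5em}
\noindent\textbf{Step 3: Prescribing the topological bifurcation values}.
\vspace{0.5em}

Fix finite sets $D\subset T\subset\CC$. We use new variables $t,x,u,v$, and put
\[
p(t)=\prod_{a\in T}(t-a),\qquad r(t)=p(t)\prod_{a\in T\setminus D}(t-a),\qquad y=xp(t)-1.
\]
Let $l_{1}=y^{2}x^{2}$ and $l_{2}=y^{2}r(t)$, and define
\[
F(t,x,u,v)=t+ul_{1}+vl_{2}.
\]
The common zero set of $l_{1}$ and $l_{2}$ in the $(t,x)$-plane is
\[
Z=\{y=0\}\sqcup(T\times\{0\}).
\]
The projection to $t$ maps the first piece isomorphically onto $\A^{1}\setminus T$, and the second onto $T$. The Grothendieck ring cannot distinguish $Z$ from the affine line, and this gives the following.

\begin{proposition}\label{Fclass}
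Let $g$ be any polynomial in $m$ variables $z$, and let $f=F(g(z),x,u,v)$. Then $\phi_{a}[\A^{m+3},f]=\LL^{2}\phi_{a}[\A^{m},g]$ for every $a\in\CC$.
\end{proposition}

\begin{proof}
By Lemma \ref{linear}, the left side is $\LL^{2}\phi_{a}[Z_{g},g]$, where $Z_{g}=\{(z,x)\mid(g(z),x)\in Z\}$. This variety is the disjoint union of two pieces, which project isomorphically onto $g^{-1}(\A^{1}\setminus T)$ and $g^{-1}(T)$. Hence $[Z_{g},g]=[\A^{m},g]$.
\end{proof}

\begin{proposition}\label{Ftop}
The polynomial $F$ has the following properties.

(i) $\disc(F)=D$.

(ii) $F$ is a locally trivial $C^{\infty}$ fibration over $\CC\setminus T$.

(iii) $H_{1}(F^{-1}(c),\Z)$ is $\Z$ for $c\in T\setminus D$, and is zero for $c\notin T$.
\end{proposition}

\begin{proof}
(i) A critical point must lie over $Z$, since $\partial_{u}F=l_{1}$ and $\partial_{v}F=l_{2}$. Over $\{y=0\}$ we have $dF=dt$. Over $(a,0)$ with $a\in T$ we have $F=a$ and $dF=(1+vr'(a))\,dt$. This vanishes for some $v$ exactly when $r'(a)\neq0$, that is, when $a\in D$.

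(ii) Let $\Delta$ be an open disc with centre $c_{0}$ whose closure avoids $T$. Put $\Omega=\{p(t)\neq0\}\subset\CC^{2}$ and $U=ux^{2}+vr(t)$. Then $(t,y,u,U)$ are coordinates on $\Omega\times\CC^{2}$, in which $F=t+y^{2}U$.

For $\lambda\in\CC$ we define two real vector fields. On $\Omega\times\CC^{2}$, let $\partial'_{\lambda}$ move $t$ with velocity $\lambda$ and fix $y,u,U$. On $(\CC^{2}\setminus Z)\times\CC^{2}$, let $\partial''_{\lambda}$ fix $t,x$ and move $(u,v)$ with velocity
\[
\lambda\,(\bar{l}_{1},\bar{l}_{2})/(|l_{1}|^{2}+|l_{2}|^{2}).
\]
The derivative of $F$ along either field is $\lambda$. The set $K=Z\cap\{t\in\overline{\Delta}\}$ is a compact subset of $\Omega$. Choose a smooth real function $\chi$ with compact support in $\Omega$ which equals $1$ near $K$, and put
\[
\partial_{\lambda}=\chi\,\partial'_{\lambda}+(1-\chi)\,\partial''_{\lambda}.
\]
A point of $F^{-1}(\Delta)$ over $Z$ has $t=F\in\Delta$, so it lies over $K$. Hence $\partial_{\lambda}$ is smooth on $F^{-1}(\Delta)$.

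We claim that its trajectory through a point of $F^{-1}(c)$ exists on the time interval $[0,1]$ whenever $c$ and $c+\lambda$ lie in $\Delta$. Indeed, $\partial_{\lambda}$ projects to a compactly supported field on the $(t,x)$-plane, whose flow is complete and preserves $Z$. The projected path therefore either avoids $Z$, or stays in $K$ with $t$ moving from $c$ to $c+\lambda$. In both cases $(u,v)$ satisfies an inhomogeneous linear differential equation with continuous coefficients on $[0,1]$, which proves the claim.

Sending $(z,c_{0}+\lambda)$ to the time-one image of $z$ under $\partial_{\lambda}$ now gives a smooth map $F^{-1}(c_{0})\times\Delta\to F^{-1}(\Delta)$ over $\Delta$. The flows of $\partial_{-\lambda}=-\partial_{\lambda}$ provide its inverse.

(iii) For $c\notin D$ the fibre $X=F^{-1}(c)$ is smooth of pure dimension $3$. Its part $X^{*}$ over $\A^{2}\setminus Z$ is an $\A^{1}$-bundle, and $X\setminus X^{*}\cong\A^{2}$. Hence $X$ is irreducible and $H_{1}(X^{*},\Z)\to H_{1}(X,\Z)$ is surjective. Since $Z$ consists of the irreducible curve $\{y=0\}$ and finitely many points, the winding number of $y$ gives an isomorphism $H_{1}(X^{*},\Z)\cong\Z$.

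If $c\in T$, then $y$ has no zero on $X$, so $H_{1}(X,\Z)=\Z$. If $c\notin T$, then the disc $\{t=c,\ u=v=0,\ |y|\le1\}$ lies in $X$. Its boundary generates $H_{1}(X^{*},\Z)$, so $H_{1}(X,\Z)=0$.
\end{proof}

We can now prove the two main theorems.

\begin{theorem}\label{thmB}
For any finite sets $S\subset M\subset\CC$ there is a polynomial $g$ in $23$ variables with $\Bser_{g}=S$ and $\Bmot_{g}=M$, together with a diffeomorphism $\CC^{23}\cong\CC\times\mathbb{R}^{44}$ which turns $g$ into the first projection.
\end{theorem}

\begin{proof}
If $M$ is empty, take a coordinate function. Otherwise take the polynomial $g$ of Step 2. The diffeomorphism is given by Proposition \ref{gtop}. By \eqref{Sphi} and Lemma \ref{linear}, applied to the variable $v$, we have $\Sinf_{g,a}=\LL\,\phi_{a}[\A^{21},g_{0}]$. Proposition \ref{g0class} then gives
\[
\Sinf_{g,a}=\begin{cases}\LL^{14}\theta,&a\in S,\\ \LL^{14}(\LL-1)\theta,&a\in M\setminus S,\\ 0,&a\notin M.\end{cases}
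\]
By Proposition \ref{theta}, the first class is not a multiple of $\LL-1$, and the second is a non-zero multiple of $\LL-1$.
\end{proof}

\begin{theorem}\label{thmA}
Let $n\ge26$ and let $D,T,S,M$ be finite subsets of $\CC$. There is a non-constant polynomial $f$ in $n$ variables with $\disc(f)=D$, $\Btop_{f}=T$, $\Bser_{f}=S$ and $\Bmot_{f}=M$ if and only if $D\subset T$ and $D\subset S\subset M$.
\end{theorem}

\begin{proof}
The inclusions are necessary by the definitions. Conversely, suppose that they hold. Take $g$ from Theorem \ref{thmB} and $F$ from Step 3, and regard
\[
f=F(g(z),x,u,v)
\]
as a polynomial in $n$ variables, of which $n-26$ do not occur.

By Theorem \ref{thmB}, a diffeomorphism $\CC^{n}\cong\CC^{4}\times\mathbb{R}^{2n-8}$ turns $f$ into the composition of the first projection with $F$. Proposition \ref{Ftop}(i) and (ii) give $\disc(f)=D$ and $D\subset\Btop_{f}\subset T$. By Proposition \ref{Ftop}(iii), the first homology of the fibres of $f$ jumps at each point of $T\setminus D$. Thus $\Btop_{f}=T$.

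For $a\notin D$, equation \eqref{Sphi} and Proposition \ref{Fclass} give $\Sinf_{f,a}=\LL^{n-24}\Sinf_{g,a}$. Since $\LL$ is invertible, we conclude that $\Bser_{f}=D\cup S=S$ and $\Bmot_{f}=D\cup M=M$.
\end{proof}

\begin{example}\label{ex}
Take $T=\{0\}$ and $D=\emptyset$ in Step 3. We obtain
\[
F=t+(xt-1)^{2}(ux^{2}+vt^{2}).
\]
By Proposition \ref{Ftop}, this polynomial has no critical points and $\Btop_{F}=\{0\}$. The zero fibre carries the non-constant unit $xt-1$, while every other fibre has trivial first homology. On the other hand, Lemma \ref{linear} gives
\[
\Sinf_{F,a}=\LL^{2}\phi_{a}[Z,t]=\LL^{2}\phi_{a}[\A^{1},\mathrm{id}]=0
\]
for every $a$. Hence $\Bmot_{F}=\emptyset$.
\end{example}

\section{Proof of the Hodge-theoretic comparison}\label{sec5}

Let $\chi_{h}$ be the Hodge realization of $\MM$. It sends $[X]$ to $\sum_{i}(-1)^{i}[H^{i}_{c}(X,\mathbb{Q})]$ in the Grothendieck group of mixed Hodge structures with an automorphism of finite order.

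\begin{definition}
The Hodge bifurcation set of $f$ is $\Bhdg_{f}=\disc(f)\cup\{a\mid\chi_{h}(\Sinf_{f,a})\neq0\}$.
\end{definition}

\begin{theorem}\label{thmC}
For every non-constant polynomial $f$ we have $\Bhdg_{f}\subset\Btop_{f}\cap\Bmot_{f}$. If $f$ has isolated singularities at infinity, then $\Bhdg_{f}=\Btop_{f}$.
\end{theorem}

\begin{proof}
The inclusion in $\Bmot_{f}$ is clear. Let $a\notin\Btop_{f}$, and let $\mathcal{K}=f_{!}\mathbb{Q}^{H}$, a complex of mixed Hodge modules on $\A^{1}$. By \cite[Proposition 3.17]{GLM}, the Hodge realization of $\psi_{a}[\A^{n},f]$ is the class of the nearby cycles of $\mathcal{K}$ at $a$, with the semisimple part of the monodromy. The Hodge realization of $[f^{-1}(a)]$ is the class of the stalk of $\mathcal{K}$ at $a$.

The cohomology sheaves of $\mathcal{K}$ are constant near $a$. Hence the monodromy is trivial, and specialization from the stalk to the nearby cycles is an isomorphism. Specialization is compatible with mixed Hodge structures, so \eqref{Sphi} gives $\chi_{h}(\Sinf_{f,a})=0$.

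Now suppose that $f$ has isolated singularities at infinity, and let $a\in\Btop_{f}$ be a regular value. By \cite{Par}, the Euler characteristic of $f^{-1}(a)$ differs from that of the general fibre. By \cite[Section 3]{FR}, this difference is, up to sign, the Euler characteristic of $\Sinf_{f,a}$. Hence $\chi_{h}(\Sinf_{f,a})\neq0$.
\end{proof}

\begin{remark}
Applying Theorem \ref{thmC} to a polynomial from Theorem \ref{thmB} with $S\neq\emptyset$ shows that $\chi_{h}(\theta)=0$. Since $b(\theta)=-4$, the invariant $b$ does not factor through the Hodge realization.
\end{remark}

\end{document}
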